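\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\dist}{dist}

\title[Global regularity on symmetric products]{A short proof of global regularity for the $\dbar$-problem on symmetric products of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chakrabarti and Gorai that the $\dbar$-equation on the symmetric product of a smoothly bounded planar domain can be solved smoothly up to the boundary. The proof needs only H\"ormander's $L^2$ existence theorem and basic properties of the Laplacian, and it applies to every bounded open set in the plane.
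\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric Products}
Fix $n\geq 2$. A point $s\in\cx^n$ determines the monic polynomial
\[
P(s;t)=t^n-s_1t^{n-1}+\dots+(-1)^ns_n .
\]
The {\em symmetrization map} $\pi:\cx^n\to\cx^n$, which passes from roots to coefficients, is defined by
\begin{equation}\label{eq-pi}
P(\pi(z);t)=(t-z_1)\cdots(t-z_n).
\end{equation}
The {\em symmetric product} of a set $W\subset\cx$ is $\Sigma^nW=\pi(W^n)$. It consists of those $s$ for which all roots of $P(s;\cdot)$ lie in $W$. When $W$ is open, so is $\Sigma^nW$, by the continuity of roots. When $W$ is bounded, the closure of $\Sigma^nW$ is $\Sigma^n\overline{W}$.

Chakrabarti and Gorai \cite{cg} studied function theory on $\Sigma^nU$ for planar domains $U$. They showed, starting from an observation of Kosi\'nski, that smoothness of $U$ never makes the boundary of $\Sigma^nU$ even Lipschitz. Kohn's regularity theory for smooth pseudoconvex domains is therefore unavailable. They nevertheless proved that the $\dbar$-problem is globally regular on $\Sigma^nU$ when $U$ is bounded with $\mathcal{C}^\infty$ boundary \cite[Theorem~1.1]{cg}. That theorem is the subject of this note.

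\subsection{Main Result}
For a bounded open set $\Omega\subset\cx^n$, let $\mathcal{C}^\infty_{p,q}(\overline{\Omega})$ be the space of $(p,q)$-forms on $\Omega$ that extend smoothly to a neighborhood of $\overline\Omega$, or equivalently to $\cx^n$. This is the convention of \cite[Section~5]{cg}. We prove the theorem with no hypothesis on the boundary of $U$.

\begin{thm}\label{thm-dbar}
Let $U\subset\cx$ be a bounded open set, let $\Omega=\Sigma^nU$, and let $0\leq p\leq n$ and $1\leq q\leq n$. For every $g\in\mathcal{C}^\infty_{p,q}(\overline{\Omega})$ with $\dbar g=0$ on $\Omega$, there is a form $u\in\mathcal{C}^\infty_{p,q-1}(\overline{\Omega})$ with $\dbar u=g$ on $\Omega$.
\end{thm}

The proof in \cite{cg} has two stages. First, for $U$ bounded by circles, semi-algebraic geometry and the {\L}ojasiewicz inequality are used to verify the hypotheses of a theorem of Dufresnoy \cite{duf} on compact sets with good pseudoconvex neighborhoods. Then the result is transferred to a general smooth $U$. This requires uniformization by a circular domain, the boundary regularity of conformal maps, and a boundary regularity theorem for the induced maps of symmetric products, whose proof occupies Sections~3 and~4 of \cite{cg}.

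We use none of these results, including Dufresnoy's theorem. Two observations take their place.
\begin{enumerate}
\item The complement of a symmetric product is a union of explicit hyperplanes. The formula for the distance from a point to a hyperplane therefore controls the size of the neighborhoods of $\overline\Omega$ obtained by thickening $U$, whatever $U$ may be.
\item The solution can be built as a series of $L^2$-minimal solutions on these neighborhoods, in which every term after the first has {\em harmonic} coefficients. Such a term is unchanged on $\overline\Omega$ by a radial mollifier. One convolution thus extends it to $\cx^n$ and bounds all its derivatives by its $L^2$ norm.
\end{enumerate}

\subsection{General remarks}
The telescoping series on shrinking pseudoconvex neighborhoods is Dufresnoy's idea \cite{duf}; Bodian and Sambou \cite{bs} give an account and an extension of his argument. There, convergence comes from interior Sobolev estimates of all orders, proved by induction with cutoff functions and applied twice at each scale. Observation (2) removes that part of the argument. Compact sets with neighborhoods like those in Lemma~\ref{lem-nbd} below were also treated by Chaumat and Chollet \cite{cc}, by means of integral kernels. The hyperplanes in observation (1) were used by Zwonek \cite{zw}, following Nikolov, Pflug and Zwonek \cite{npz}, to show that symmetric products are linearly convex. We use them in a quantitative form.

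Section~\ref{sec-elem} constructs the neighborhoods, and Section~\ref{sec-proof} proves Theorem~\ref{thm-dbar}. Section~\ref{sec-ext} is a supplement that the proof does not use. It shows that for smooth $U$ the theorem also holds if smoothness up to the boundary is defined by continuity of all derivatives up to the boundary. The results of \cite{cg} on proper holomorphic maps are not considered here.

We write $A(\delta)=\{x:\dist(x,A)<\delta\}$ for a subset $A$ of $\cx$ or $\cx^n$. The value of a constant $C$ may change from line to line, but it never depends on the scale $\epsilon$ or on the index $j$.

\section{Neighborhoods of symmetric products}\label{sec-elem}

\begin{lem}\label{lem-nbd}
Let $E$ be a nonempty compact subset of the disc $\{\abs{t}\leq R\}$, and put $K=\Sigma^nE$. For $0<\epsilon\leq1$, the set $D=\Sigma^n(E(\epsilon))$ is bounded, open and pseudoconvex, and
\begin{equation}\label{eq-nbd}
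K(c\epsilon^n)\subset D\subset K(C\epsilon),
\end{equation}
where $c=(R+2)^{-n}$ and $C$ depends only on $n$ and $R$.
\end{lem}

\begin{proof}
For $t\in\cx$, the set $H_t=\{s\in\cx^n:P(s;t)=0\}$ is an affine complex hyperplane. We have
\[
\cx^n\setminus D=\bigcup_{t\notin E(\epsilon)}H_t,
\qquad
\dist(s,H_t)=\frac{\abs{P(s;t)}}{\bigl(1+\abs{t}^2+\dots+\abs{t}^{2n-2}\bigr)^{1/2}}.
\]
On the open set $D$, the continuous function $-\log\dist(\cdot,\cx^n\setminus D)$ is therefore the supremum of the pluriharmonic functions $-\log\dist(\cdot,H_t)$, $t\notin E(\epsilon)$. Hence it is plurisubharmonic, and $D$ is pseudoconvex.

Let $s=\pi(z)$ with $z\in E^n$, and let $t\notin E(\epsilon)$. For each $i$ we have $\abs{t-z_i}\geq\epsilon$, so
\[
1+\abs{t}\leq 1+R+\abs{t-z_i}\leq\frac{R+2}{\epsilon}\abs{t-z_i}.
\]
By \eqref{eq-pi},
\[
\dist(s,H_t)\geq\prod_{i=1}^n\frac{\abs{t-z_i}}{1+\abs{t}}\geq c\epsilon^n ,
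\]
which gives the first inclusion. For the second, every point of $E(\epsilon)^n$ is within $\sqrt{n}\,\epsilon$ of $E^n$, and $\pi$ is Lipschitz on the polydisc of radius $R+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm-dbar}}\label{sec-proof}

\subsection{Minimal solutions}
Differential operators are applied in the sense of distributions. We use the following standard existence theorem.

\begin{result}[H\"ormander {\cite[Theorem~2.2.3]{hor}}]\label{res-hor}
Let $D\subset\cx^n$ be a bounded pseudoconvex open set, and let $q\geq1$. If $f\in L^2_{p,q}(D)$ and $\dbar f=0$, there is a $w\in L^2_{p,q-1}(D)$ with $\dbar w=f$ and $\norm{w}_{L^2(D)}\leq C\norm{f}_{L^2(D)}$. The constant depends only on $n$ and on an upper bound for the diameter of $D$.
\end{result}

Let $\vartheta$ be the formal adjoint of $\dbar$ in the Euclidean metric, with $\vartheta=0$ on $(p,0)$-forms. The solution $Sf$ of least $L^2$ norm is orthogonal to all $\dbar$-closed $L^2$ forms, and in particular to $\dbar\varphi$ for every test form $\varphi$ on $D$. Thus
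\begin{equation}\label{eq-min}
\dbar Sf=f,\qquad \vartheta Sf=0,\qquad \norm{Sf}_{L^2(D)}\leq C\norm{f}_{L^2(D)}.
\end{equation}
The operator $\Box=\dbar\vartheta+\vartheta\dbar$ acts on each coefficient as a nonzero constant multiple of the Laplacian, and \eqref{eq-min} gives
\begin{equation}\label{eq-box}
\Box Sf=\vartheta f .
\end{equation}
By Weyl's lemma, $Sf$ is smooth in $D$ if $\vartheta f$ is smooth, and it has harmonic coefficients if $\vartheta f=0$.

\subsection{Construction of the solution}
Let $K=\overline\Omega=\Sigma^n\overline{U}$. For $j\geq0$, put
\[
D_j=\Sigma^n\bigl(\overline{U}(2^{-j})\bigr),\qquad r_j=c\,2^{-jn}.
\]
The sets $D_j$ decrease. By Lemma~\ref{lem-nbd} they are bounded and pseudoconvex, and
\begin{equation}\label{eq-dj}
K(r_j)\subset D_j\subset K(C2^{-j}).
\end{equation}
Write $S_j$ for the minimal solution operator on $D_j$, and $\norm{\cdot}_j$ for the norm of $L^2(D_j)$. Since $D_j\subset D_0$, the constant in \eqref{eq-min} is independent of $j$.

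Extend $g$ to a smooth form on $\cx^n$. The form $\dbar g$ vanishes on the open set $\Omega$, so all its derivatives vanish on $K$. Taylor's formula and \eqref{eq-dj} give $\norm{\dbar g}_j\leq C_N2^{-jN}$ for every $N$. Hence the $(p,q)$-forms $v_j=S_j(\dbar g)$ satisfy
\begin{equation}\label{eq-v}
\dbar v_j=\dbar g\ \text{ and }\ \vartheta v_j=0\ \text{ on }D_j,\qquad \norm{v_j}_j\leq C_N2^{-jN}.
\end{equation}
(If $q=n$, then $\dbar g=0$ and $v_j=0$.) The forms $g-v_0$ on $D_0$ and $v_{j-1}-v_j$ on $D_j$ are $\dbar$-closed, so we may define
\[
u_0=S_0(g-v_0),\qquad u_j=S_j(v_{j-1}-v_j)\quad(j\geq1).
\]
The sum of their $\dbar$-derivatives telescopes:
\begin{equation}\label{eq-tel}
\dbar(u_0+\dots+u_m)=g-v_m\qquad\text{on }D_m .
\end{equation}
By \eqref{eq-box} and \eqref{eq-v}, we have $\Box u_0=\vartheta g$, so $u_0$ is smooth on $D_0$. For $j\geq1$, the same formulas and \eqref{eq-min} give
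\begin{equation}\label{eq-u}
\Box u_j=\vartheta v_{j-1}-\vartheta v_j=0\ \text{ on }D_j,\qquad \norm{u_j}_j\leq C_N2^{-jN}.
\end{equation}

Choose a radial function $\rho\in\mathcal{C}^\infty(\cx^n)$ with integral $1$ and compact support in the open unit ball, and set $\rho_j(s)=r_j^{-2n}\rho(s/r_j)$. For $j\geq1$, extend $u_j$ by zero outside $D_j$, and form the coefficientwise convolution $u_j*\rho_j$, which is smooth on $\cx^n$. The ball of radius $r_j$ about any point of $K$ lies in $D_j$, where $u_j$ is harmonic. The mean value property therefore gives
\begin{equation}\label{eq-mean}
u_j*\rho_j=u_j\qquad\text{on }K .
\end{equation}
For any real partial derivative $\partial^\alpha$, the Cauchy--Schwarz inequality and \eqref{eq-u} give
\[
\sup_{\cx^n}\abs{\partial^\alpha(u_j*\rho_j)}
\leq\norm{u_j}_j\norm{\partial^\alpha\rho_j}_{L^2(\cx^n)}
\leq C_{N,\alpha}\,2^{-jN}r_j^{-n-\abs{\alpha}}.
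\]
With $N=n(n+\abs{\alpha})+1$, the right side is at most $C_\alpha2^{-j}$. Take $\chi\in\mathcal{C}^\infty_c(D_0)$ equal to $1$ on $K$. Then the series
\[
u=\chi u_0+\sum_{j=1}^\infty u_j*\rho_j
\]
converges uniformly with all derivatives, and defines a smooth $(p,q-1)$-form on $\cx^n$. By \eqref{eq-mean} and \eqref{eq-tel}, on the open set $\Omega$ the $\dbar$ of its $m$-th partial sum is $g-v_m$. Since $v_m\to0$ in $L^2(\Omega)$ by \eqref{eq-v}, we obtain $\dbar u=g$ on $\Omega$. \qed

\section{Smoothness up to the boundary}\label{sec-ext}

A function is sometimes called smooth up to the boundary when each of its derivatives extends continuously to the closure. On an irregular domain this can be weaker than extendability to $\cx^n$. The next proposition shows that the two notions agree in the setting of \cite[Theorem~1.1]{cg}, so Theorem~\ref{thm-dbar} contains that theorem under either definition. Its proof combines two classical arguments: Ostrowski's matching of roots \cite[Appendix~A]{ost} and Whitney's use of Taylor's formula along paths \cite{wh2}.

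\begin{prop}\label{prop-ext}
Let $U\subset\cx$ be a bounded domain with $\mathcal{C}^1$ boundary, and let $\Omega=\Sigma^nU$. If $f\in\mathcal{C}^\infty(\Omega)$ and each derivative of $f$ is bounded, then $f$ extends to a smooth function on $\cx^n$.
\end{prop}

\begin{proof}
We first join distinct points $s,s'\in\Omega$ by a path in $\Omega$ of length $L\leq C\abs{s-s'}^{1/n}$. Choose $R$ with $U\subset\{\abs{t}\leq R\}$, write $s=\pi(z)$, and put
\[
E=\{z_1,\dots,z_n\},\qquad \epsilon=2(R+2)\abs{s-s'}^{1/n}.
\]
If $\epsilon\leq1$, Lemma~\ref{lem-nbd} shows that the segment from $s$ to $s'$ lies in $\Sigma^n(E(\epsilon))$. By the continuity of roots, the number of roots in each component of $E(\epsilon)$, counted with multiplicity, is constant along this segment. Each component has diameter at most $2n\epsilon$, so we can write $s'=\pi(z')$ with $\abs{z_i-z_i'}\leq2n\epsilon$ for all $i$. If $\epsilon>1$, any ordering of the roots gives $\abs{z_i-z_i'}\leq2R\epsilon$. Since $U$ is a bounded $\mathcal{C}^1$ domain, $z_i$ and $z_i'$ are joined in $U$ by a piecewise smooth path of length at most $C\abs{z_i-z_i'}$. Applying $\pi$ to the resulting path in $U^n$ gives the required path.

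Now use real coordinates on $\cx^n=\rl^{2n}$. Let $h=\partial^\alpha f$, and let $T^m_xh$ be the Taylor polynomial of $h$ of degree $m$ at $x$. The differential of $x\mapsto T^m_xh(s')$ is
\[
\sum_{\abs{\beta}=m}\frac{(s'-x)^\beta}{\beta!}\,d(\partial^\beta h)(x),
\]
which is bounded by $C_{\alpha,m}L^m$ along the path. Integration from $s$ to $s'$ gives
\[
\abs{h(s')-T^m_sh(s')}\leq C_{\alpha,m}\abs{s-s'}^{(m+1)/n}.
\]
The case $m=0$ shows that every derivative of $f$ extends continuously to $\overline\Omega$. Given $k\geq0$, take $m+1=n(k+1)$. The terms of $T^m_sh(s')$ of degree greater than $k$ are $O(\abs{s-s'}^{k+1})$, so
\[
\abs{\partial^\alpha f(s')-T^k_s(\partial^\alpha f)(s')}\leq C_{\alpha,k}\abs{s-s'}^{k+1}.
\]
By continuity this holds for all $s,s'\in\overline\Omega$. Whitney's extension theorem \cite{wh1} states that a family of continuous functions on a compact set which satisfies these inequalities for all $\alpha$ and $k$ is the family of derivatives of a smooth function on $\rl^{2n}$. That function extends $f$.
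\end{proof}

\begin{thebibliography}{10}

\bibitem{bs} E.~Bodian and S.~Sambou, {\em Sur l'op\'erateur $\dbar$ et les fonctions diff\'erentiables au sens de Whitney dans un domaine $q$-convexe de $\cx^n$}, arXiv:1707.07141.

\bibitem{cg} D.~Chakrabarti and S.~Gorai, {\em Function theory and holomorphic maps on symmetric products of planar domains}, J. Geom. Anal. {\bf 25} (2015), 2196--2225; arXiv:1307.4607. Numbering refers to the arXiv version.

\bibitem{cc} J.~Chaumat and A.-M.~Chollet, {\em Noyaux pour r\'esoudre l'\'equation $\dbar$ dans des classes ultradiff\'erentiables sur des compacts irr\'eguliers de $\cx^n$}, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes {\bf 38}, Princeton Univ. Press, 1993, 205--226.

\bibitem{duf} A.~Dufresnoy, {\em Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney}, Ann. Inst. Fourier (Grenoble) {\bf 29} (1979), 229--238.

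\bibitem{hor} L.~H\"ormander, {\em $L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{npz} N.~Nikolov, P.~Pflug and W.~Zwonek, {\em An example of a bounded $\cx$-convex domain which is not biholomorphic to a convex domain}, Math. Scand. {\bf 102} (2008), 149--155.

\bibitem{ost} A.~M.~Ostrowski, {\em Solution of Equations and Systems of Equations}, 2nd ed., Academic Press, 1966.

\bibitem{wh1} H.~Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. {\bf 36} (1934), 63--89.

\bibitem{wh2} H.~Whitney, {\em Functions differentiable on the boundaries of regions}, Ann. of Math. (2) {\bf 35} (1934), 482--485.

\bibitem{zw} W.~Zwonek, {\em Function theoretic properties of symmetric powers of complex manifolds}, arXiv:1804.09600.

\end{thebibliography}

\end{document}
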